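\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Embedding Hypertrees into Steiner Systems of Any Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott and R\"odl conjectured that a Steiner triple system on $m\geq(1+\mu)n$ vertices contains every hypertree on $n$ vertices when $n$ is large, and this was proved by Im, Kim, Lee and Methuku. We prove the corresponding statement for Steiner systems $S(t,t+1,m)$ for every $t\geq2$, and for all hypertrees whose edges overlap in up to $t-1$ vertices. The degrees are unrestricted, and a different Steiner system may be prescribed for each edge. We determine all parameters of Steiner systems and hypertrees for which this stronger statement holds. We also show that a large matching in every link can replace the assumption that the host is a design.
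\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner system} $S(t,r,m)$ is an $r$-uniform hypergraph on $m$ vertices in which every set of $t$ vertices lies in exactly one edge. Steiner triple systems are the case $t=2$, $r=3$. Motivated by a packing question of Frankl, Elliott and R\"odl~\cite{ER} asked how large a hypertree can be found in every Steiner triple system. They showed that a system on $m\geq(1+\mu)n$ vertices contains every large subdivision tree on $n$ vertices with bounded degree, and they conjectured the same for all hypertrees. Arman, R\"odl and Sales~\cite{ARS1,ARS2} verified this for two further classes. Im, Kim, Lee and Methuku then proved the conjecture, building on work of Montgomery, Pokrovskiy and Sudakov~\cite{MPS} on rainbow trees.

\begin{theorem}[\cite{IKLM}]\label{thm:IKLM}
For every $\mu>0$ and all sufficiently large $n$, every Steiner triple system on $m\geq(1+\mu)n$ vertices contains every $3$-uniform hypertree on $n$ vertices.
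\end{theorem}

Elliott and R\"odl also proposed studying the problem in other designs. Two edges of an $S(t,r,m)$ may share up to $t-1$ vertices, so the appropriate hypertrees are the following (see~\cite{DLMR}).

\begin{definition}\label{def:tree}
An $r$-uniform hypergraph without isolated vertices is an \emph{$\ell$-tree} if its edges can be ordered $e_1,\ldots,e_s$ so that, for each $i\geq2$, the set
$$A_i=e_i\cap(e_1\cup\cdots\cup e_{i-1})$$
has at most $\ell$ elements and is contained in one of $e_1,\ldots,e_{i-1}$.
\end{definition}

The hypertrees of Theorem~\ref{thm:IKLM} are the connected $3$-uniform $1$-trees.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\leq\ell<t<r$, and suppose that $r=t+1$ or $\ell\leq t-2$. For every $\mu>0$ there exists $n_0=n_0(r,\mu)$ with the following property. Let $T$ be an $r$-uniform $\ell$-tree with $n\geq n_0$ vertices and edges $e_1,\ldots,e_s$. Let $S_1,\ldots,S_s$ be Steiner systems $S(t,r,m)$ on a common set $V$ of $m\geq(1+\mu)n$ vertices. Then there is an injection $f\colon V(T)\to V$ with $f(e_i)\in E(S_i)$ for every $i$.
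\end{theorem}

In particular, every $S(t,t+1,m)$ contains every $(t-1)$-tree on $m-o(m)$ vertices. Theorem~\ref{thm:IKLM} is the case in which $t=2$, $r=3$ and all the $S_i$ coincide, and our proof does not use it. The range of parameters in Theorem~\ref{thm:main} is exactly right.

\begin{prop}\label{prop:sharp}
If $t\geq2$, $r\geq t+2$ and $\ell=t-1$, then the conclusion of Theorem~\ref{thm:main} is false for some $\mu>0$.
\end{prop}

The case $r=t+1$ of Theorem~\ref{thm:main} is a consequence of a result that needs neither linearity nor regularity of the host. The \emph{link} of an $(r-2)$-set $A$ in an $r$-uniform hypergraph is the graph of all pairs that form an edge together with $A$.

\begin{theorem}\label{thm:links}
For all integers $r\geq3$, $K\geq1$ and every $\mu>0$, the following holds when $d$ is sufficiently large. Let $T$ be an $r$-uniform $(r-2)$-tree with at most $(2-\mu)d$ vertices and edges $e_1,\ldots,e_s$. Let $H_1,\ldots,H_s$ be $r$-uniform hypergraphs on a set $V$ with $r\leq|V|\leq d^K$. Suppose that in each $H_i$ the link of every $(r-2)$-subset of $V$ contains a matching with $d$ edges. Then there is an injection $f\colon V(T)\to V$ with $f(e_i)\in E(H_i)$ for every $i$.
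\end{theorem}

The complete hypergraph on $2d+r-2$ vertices shows that the constant $2$ cannot be increased. When $T$ is a star, Theorem~\ref{thm:links} follows from the rainbow matching theorem of Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MCPS}.

The proofs in~\cite{ER} and~\cite{IKLM} embed parts of the tree separately and then join them by small stars or short paths. For $t\geq3$ this may be impossible. Consider the system $S(3,4,2^k)$ whose edges are the $4$-subsets of $\mathbb{F}_2^k$ with sum zero, and the $2$-tree with edges $p_1\cup p_2,\,p_2\cup p_3,\ldots$, where the $p_i$ are disjoint pairs. In any embedding all the $p_i$ have the same sum. Thus two pairs with different sums cannot be joined by such a path of any length. Moreover, although this tree has maximum degree two, all its pairs must come from a single perfect matching, just as the leaves of a large star do.

Our proof therefore does no joining. It has four parts. First, we cut $T$ into pieces of bounded size, as in~\cite{ER}. Second, we show that if we pin the edge through which a piece is attached to later pieces, together with a bounded number of further vertices, then the rest of the piece can still be embedded in many ways. Third, we select a reservoir that will receive all pinned vertices. Lastly, we choose disjoint embeddings of the unpinned parts. Some pairs of vertices may be in great demand at this stage, so we round the demand on these pairs to a single matching before applying a theorem of Delcourt and Postle~\cite{DP}.

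All our positive results follow from Theorem~\ref{thm:rule}, whose parameters are $r$, $K$, $\eps$ and $N$. The constants in its proof satisfy
\begin{equation}\label{eq:hier}
\frac1r,\ \frac1K,\ \eps\ \gg\ \gamma\ \gg\ \beta\ \gg\ \frac1k\ \gg\ \frac1N,
\end{equation}
and we put $C=3r(Kr+1)$ and $L=r(k+1)$. It is important that $C$ does not depend on $k$. Asymptotic notation refers to $N\to\infty$ with all other constants fixed.

\section{Decomposing the Hypertree}

Let $T$ be as in Definition~\ref{def:tree}, with $\ell<r$. Put $A_1=\varnothing$ and $B_i=e_i\smallsetminus A_i$, so that the sets $B_i$ partition $V(T)$.

A function $y$ on the pairs of a finite set $V$ is a \emph{matching vector} if $y(e)=\PP(e\in M)$ for some random matching $M$ on $V$. Convex combinations of matching vectors are matching vectors. So is any nonnegative function bounded above by a matching vector.

The next definition contains everything that we use about the host.

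\begin{definition}\label{def:rule}
Suppose that each $B_i$ is partitioned into sets of size one or two, called \emph{atoms}. An \emph{$N$-rule} assigns to each $i$ and each injection $g\colon A_i\to V$ a random injection $h\colon B_i\to V\smallsetminus g(A_i)$ with the following properties.
\begin{enumerate}
\item[(R1)] $\PP(h(v)=x)\leq1/N$ for all $v\in B_i$ and $x\in V$.
\item[(R2)] $\PP(h(v)=x,\ h(v')=x')\leq1/N^2$ whenever $v$ and $v'$ lie in different atoms.
\item[(R3)] For each atom $a\subset B_i$ of size two there is a matching vector $y$ such that $\PP(h(a)=e)\leq2y(e)/N$ for all pairs $e$.
\end{enumerate}
An injection $f$ \emph{obeys} the rule at $e_i$ if, for $g=f|_{A_i}$, we have $\PP(h=f|_{B_i})>0$.
\end{definition}

\begin{theorem}\label{thm:rule}
Given $r$, $K$ and $\eps>0$, let $N$ be sufficiently large. Suppose that $|V|\leq N^K$ and $|V(T)|\leq(1-\eps)N$. Then for every $N$-rule there is an injection $f\colon V(T)\to V$ that obeys the rule at every edge.
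\end{theorem}

For $i\geq2$, fix an earlier edge containing $A_i$ and call it the \emph{father} of $e_i$. This turns $E(T)$ into a tree with root $e_1$.

\begin{lemma}\label{lemma:pieces}
One can mark at most $3N/k$ edges, including $e_1$, and partition $E(T)$ into a family $\cP$ of subtrees, called pieces, so that
\begin{enumerate}
\item each piece has at most $k+1$ edges, of which at most one is marked, and
\item the father of the top edge of each piece is marked, unless that top edge is $e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
While some node of the remaining tree has more than $k$ descendants, counting itself, choose such a node none of whose sons has this property. Mark it and delete it with its descendants. Finally mark $e_1$. We have marked at most $s/k+1$ nodes, and the unmarked nodes form components of size at most $k$.

Now mark all lowest common ancestors of marked nodes. This at most doubles the number of marks, and $2s/k+2\leq3N/k$. Each unmarked component now has at most one marked son, since the lowest common ancestor of two such sons would lie in the component. Let each component, together with its marked son if it has one, be a piece. Each remaining marked edge is a piece by itself.
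\end{proof}

For a piece $P$, let $U=U(P)$ be the union of the sets $B_i$ with $e_i\in P$. Then $|U|\leq L$, and the sets $U(P)$ partition $V(T)$. Let $U_0$ be the intersection of $U$ with the marked edge of $P$, and let $U_0=\varnothing$ if $P$ has no marked edge. Let $Z=Z(P)$ consist of the vertices outside $U$ that lie in edges of $P$.

\begin{note}\label{note:Z}
Each $A_i$ lies in the father of $e_i$. By induction down the piece, $Z$ is therefore contained in the marked father of the top edge of $P$. The piece containing $e_1$ has $Z=\varnothing$.
\end{note}

\section{Pinning a Few Vertices}

Fix a piece $P$ and an injection $g\colon Z\to V$. An \emph{extension} is an injection $\psi\colon U\to V\smallsetminus g(Z)$ such that $g\cup\psi$ obeys the rule at every edge of $P$. For $J\subset U$, let $J^+$ be the union of the atoms that meet $J$.

\begin{lemma}\label{lemma:pin}
There is a random pair $(\cC,\psi)$ with the following properties. The map $\psi$ is an extension. The variable $\cC$, called the cell, determines a set $J$ of pinned vertices and determines $\psi|_J$. Here $U_0\subset J\subset U$ and $|J|\leq C$, and $J=\varnothing$ if $U_0=\varnothing$. Moreover, for all $x,x'\in V$ and $v,v'\in U$:
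\begin{enumerate}
\item[(A1)] $\PP(\psi(v)=x)\leq(1+\gamma)/N$.
\item[(A2)] $\PP(\psi(v)=x,\ \psi(v')=x')\leq2/N^2$ if $v$ and $v'$ lie in different atoms.
\item[(A3)] Each atom $a\subset U$ of size two has a matching vector $y_a$ such that $\PP(\psi(a)=e)\leq(1+\gamma)2y_a(e)/N$ for all pairs $e$.
\item[(A4)] $\PP(x\in\psi(J^+))\leq2C/(\beta N)$.
\item[(A5)] $\PP(\psi(v)=x\mid\cC)\leq N^{-1/(2r)}$ whenever $v\notin J$.
\end{enumerate}
\end{lemma}

The cells are found by the greedy selection used for spread families in~\cite{ALWZ} and~\cite{KZ}.

\begin{proof}
Fix $F\subset V$ with $|F|\leq\beta N$. Embed the edges of $P$ in the order of their indices. At each edge use the rule, conditioned on avoiding $F$, $g(Z)$ and all images chosen so far. By (R1), the excluded event has probability at most $r(\beta N+r+L)/N\leq2r\beta$. Hence, given the earlier steps, (R1)--(R3) hold up to a factor $\kappa=(1-2r\beta)^{-1}$. The resulting random extension $\psi$ avoids $F$. It satisfies (A1) and (A3) with $\kappa$ in place of $1+\gamma$, and (A2) with $\kappa^2$ in place of $2$. A set $J\subset U$ meets at least $|J|/r$ of the sets $B_i$, so for every $\varphi\colon J\to V$ we also have
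\begin{equation}\label{eq:small}
\PP(\psi|_J=\varphi)\,N^{|J|/(2r)}\leq(2/N)^{|J|/r}N^{|J|/(2r)}\leq N^{-|J|/(3r)}.
\end{equation}

Start with the set $\Omega$ of all extensions. While $\PP(\psi\in\Omega)\geq\beta$, choose $J\supset U_0$ and $\varphi\colon J\to V$ to maximize
\begin{equation}\label{eq:max}
\PP(\psi\in\Omega,\ \psi|_J=\varphi)\,N^{|J|/(2r)}.
\end{equation}
Declare the members of $\Omega$ that agree with $\varphi$ to be a cell with pinned set $J$, and remove them from $\Omega$.

The best choice with $J=U_0$ gives~\eqref{eq:max} a value of at least $\beta|V|^{-r}\geq N^{-Kr-1}$. By~\eqref{eq:small}, the maximizer therefore has $|J|\leq C$. Adding a vertex to $J$ does not increase~\eqref{eq:max}, which is (A5). If $U_0=\varnothing$, then by~\eqref{eq:small} the first maximizer is $J=\varnothing$, and there is just one cell.

Now condition on $\psi$ lying in some cell. This multiplies probabilities by at most $(1-\beta)^{-1}$ and does not change the distribution inside a cell. For each $F$ we have thus obtained a random pair that satisfies everything except (A4).

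To obtain (A4) we choose $F$ at random. Let $w$ be any nonnegative weighting of $V$ with total weight one, and let $F$ consist of the $\lfloor\beta N\rfloor$ heaviest vertices. Every other vertex has weight at most $1/(\beta N)$. So for this $F$ the set $\psi(J^+)$ always has weight at most $2C/(\beta N)$. By the minimax theorem, there is a distribution on the sets $F$ under which (A4) holds for all $x$ simultaneously. Choose $F$ from this distribution and record it as part of the cell. The other properties are preserved.
\end{proof}

\section{Selecting the Reservoir}

We will keep the pinned and unpinned vertices apart by sending the former into a reservoir $X\subset V$ and the latter into its complement. We use the following consequence of McDiarmid's inequality~\cite{McD}.

\begin{fact}\label{fact:mcd}
Let $\xi$ be a function of independent random variables, and suppose that changing the $i$-th variable changes $\xi$ by at most $b_i$. If $\max b_i\leq b$ and $\sum b_i\leq B$, then $|\xi-\EE\xi|\leq\sqrt{bB}\,\log N$ with probability at least $1-2e^{-2\log^2N}$.
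\end{fact}

We will only apply this fact to $N^{O(1)}$ functions at a time, so we may assume that its conclusion holds for all of them.

\begin{lemma}\label{lemma:reservoir}
There is a set $X\subset V$ with the following property. For every piece $P$ and every injection $g\colon Z(P)\to V$, the pair $(\cC,\psi)$ of Lemma~\ref{lemma:pin} can be given a new distribution $\PP^*$, under which $\psi(J)\subset X$ and $\psi(U\smallsetminus J)\cap X=\varnothing$ always hold, and
\begin{enumerate}
\item[(B1)] $\PP^*(\psi(v)=x,\ v\notin J^+)\leq(1+2\gamma)/N$;
\item[(B2)] $\PP^*(\psi(v)=x,\ \psi(v')=x')=O(N^{-2})$ if $v$ and $v'$ lie in different atoms;
\item[(B3)] $\PP^*(\psi(a)=e,\ a\cap J=\varnothing)\leq(1+2\gamma)2y_a(e)/N+2N^{-5/4}$ for atoms $a$ of size two;
\item[(B4)] $\PP^*(x\in\psi(J^+))\leq3C/(\beta^3N)$;
\item[(B5)] $\PP^*(\psi(v)=x\mid\cC)\leq N^{-1/(4r)}$ whenever $v\notin J$.
\end{enumerate}
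\end{lemma}

\begin{proof}
Put each vertex of $V$ into $X$ independently with probability $\beta$. For given $P$ and $g$, define
$$\omega=\prod_{v\in J}\frac{\mathbf 1[\psi(v)\in X]}{\beta}\prod_{v\in U\smallsetminus J}\frac{\mathbf 1[\psi(v)\notin X]}{1-\beta}.$$
For an atom $a$, let $\omega_a$ be the same product with the vertices of $a$ omitted. Both products are at most $\beta^{-L}$. Since $\psi$ is injective, both have mean one over the choice of $X$.

Below, $\EE$ denotes expectation over $(\cC,\psi)$ only, so its values are functions of $X$. By (A1), the status of one vertex changes $\EE\omega$ by $O(1/N)$, and these changes sum to $O(1)$. By Fact~\ref{fact:mcd} we may assume that $\EE\omega=1+o(1)$.

Next let $v\in a$, and let $\cE$ be one of the events
$$\{\psi(v)=x\},\qquad\{\psi(v)=x,\ v\in J^+\},\qquad\{\psi(a)=e\}.$$
The status of a vertex $z$ changes $\EE(\omega_a\mathbf 1_\cE)$ by at most $\beta^{-L}\PP(\cE,\ z\in\psi(U\smallsetminus a))$. This is $O(N^{-2})$ by (A2), and its sum over $z$ is $O(1/N)$ by (A1). So we may also assume that
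\begin{equation}\label{eq:test}
\EE(\omega_a\mathbf 1_\cE)\leq\PP(\cE)+N^{-5/4}.
\end{equation}
There are only $N^{O(1)}$ choices of $P$, $g$ and $\cE$. Fix one set $X$ that works for all of them.

Call a cell \emph{thin} if $\PP(\omega\neq0\mid\cC)<N^{-1/(4r)}$. Thin cells contribute $o(1)$ to $\EE\omega$. Let $\PP^*$ have density proportional to $\omega$ on the cells that are not thin, and density zero on the thin cells. The normalizing constant is $1+o(1)$.

Inside a cell, $\omega$ takes only one nonzero value, so (B5) follows from (A5). Since $\omega$ is bounded, (B2) follows from (A2). If $a\cap J=\varnothing$, then $\omega\leq(1-\beta)^{-2}\omega_a$, so (B1) and (B3) follow from~\eqref{eq:test}, (A1) and (A3). Finally, $\omega\leq\beta^{-2}\omega_a$ always holds. Summing~\eqref{eq:test} for the second kind of event over $v$ and using (A4) gives (B4).
\end{proof}

\section{Choosing Disjoint Representatives}

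A \emph{cluster} is a collection of pairwise disjoint subsets of $V$ of size one or two, called its \emph{members}, that together cover at most $L$ vertices. The unpinned part of each piece will be a random cluster.

\begin{lemma}\label{lemma:round}
Fix $K$, $L$ and $0<\eps,c<1$. Let $N$ be sufficiently large, and put $\zeta=N^{-c}$. Let $|V|\leq N^K$, and let $\Xi_P$, $P\in\cP$, be at most $N$ random clusters. Suppose that there is a matching vector $y$ such that, for all distinct $x,x'\in V$ and all pairs $e$,
\begin{enumerate}
\item[(a)] $\PP(\Xi_P\text{ covers }x)\leq\zeta$ for every $P$;
\item[(b)] $\sum_P\PP(\Xi_P\text{ covers }x)\leq1-\eps$;
\item[(c)] $\sum_P\PP(e\in\Xi_P)\leq(1-\eps)y(e)+\zeta$;
\item[(d)] $\sum_P\PP(x\text{ and }x'\text{ lie in different members of }\Xi_P)\leq\zeta$.
\end{enumerate}
Then one can choose a possible value of each $\Xi_P$ so that no vertex is covered twice.
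\end{lemma}

We will reduce the lemma to the following special case of the main theorem of Delcourt and Postle, in which there are no forbidden submatchings.

\begin{theorem}[\cite{DP}]\label{thm:DP}
For every $L$ there is $\alpha>0$ such that the following holds for all sufficiently large $\Delta$. Let $G$ be a multihypergraph on a disjoint union $A\cup B$, in which every edge has exactly one vertex in $A$ and at most $L$ vertices in $B$. Suppose that every vertex of $A$ has degree at least $(1+\Delta^{-\alpha})\Delta$, every vertex of $B$ has degree at most $\Delta$, and any two vertices lie in at most $\Delta^{1/2}$ common edges. Then $G$ has a matching that covers $A$.
\end{theorem}

The reduction merges matchings two at a time along alternating paths, an idea that we take from the randomized swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. Here it has to preserve the weight of whole clusters rather than of single pairs.

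\begin{proof}[Proof of Lemma~\ref{lemma:round}]
Put
$$\delta=(\log N)^{-10},\qquad\delta'=(\log N)^{-9},\qquad\eta=(\log N)^{-1/2},\qquad\rho=\lceil\log N\rceil.$$
Let $D$ be the power of two with $(\log N)^{12}\leq D<2(\log N)^{12}$, and put $D_j=D/2^j$. Throughout, $0\leq j\leq\log_2D=O(\log\log N)$.

Call a pair $e$ \emph{heavy} if $\sum_P\PP(e\in\Xi_P)\geq\delta$. A \emph{unit} is a heavy pair or a singleton. Each cluster splits into units if we break up those of its pairs that are not heavy. The word \emph{member} will continue to refer to the cluster before splitting. Let $w(u)$ be the sum over $P$ of the probability that $u$ is a unit of $\Xi_P$.

A \emph{system of level $j$} consists of $D_j$ families $\Pi_1,\ldots,\Pi_{D_j}$, each made of pairwise disjoint units, together with nonnegative weights on the options defined as follows. A \emph{slot} is a pair $(u,i)$ with $u\in\Pi_i$. An \emph{option} for $P$ is a possible value of $\Xi_P$ in which each unit $u$ is either assigned to a slot $(u,i)$ or declared \emph{loose}. A \emph{place} is a slot or a vertex of $V$. An option \emph{uses} its slots and the vertices of its loose units. For a set $\cA$ of places, $W(\cA)$ is the total weight, over all $P$, of the options that use every place in $\cA$. We require the following.
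\begin{enumerate}
\item[(i)] The options for each $P$ have total weight at least $1-j\eta$. Those arising from a given value $\Xi$ have total weight at most $2^{jL}\PP(\Xi_P=\Xi)$.
\item[(ii)] $W(\sigma)\leq(1-\eps/4+j\eta)/D_j$ for each slot $\sigma$, and $W(x)\leq j\eta$ for each vertex $x$.
\item[(iii)] If $\cA$ consists of two places, exactly $i$ of which are vertices, then
$$W(\cA)\leq(j+1)^{i+1}\delta'/D_j^{2-i}.$$
\end{enumerate}
By (i), the bounds (a) and (d) remain true for the weights up to a factor $D^L=N^{o(1)}$. Among any three vertices of a cluster, two lie in different members. Consequently,
\begin{equation}\label{eq:tiny}
W(\cA)\leq3D^L\zeta\quad\text{if $|\cA|=3$, or if $|\cA|=2$ and $\cA$ contains a slot whose unit is a pair.}
\end{equation}

\begin{claim}\label{claim:start}
There is a system of level $0$.
\end{claim}

\begin{proof}
By (c), every heavy pair satisfies $w(e)\leq(1-\eps/2)y(e)$. Hence there is a random matching of heavy pairs that contains each such $e$ with probability exactly $w(e)/(1-\eps/2)$. Add the uncovered vertices as singletons to get a random partition $\Pi$ of $V$. By (b),
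$$\PP(\{x\}\in\Pi)=1-\frac{\sum_{e\ni x}w(e)}{1-\eps/2}\geq\frac{w(\{x\})+\eps/2}{1-\eps/2},$$
where the sum is over heavy pairs. Thus $\PP(u\in\Pi)\geq\max\{\delta,\,w(u)/(1-\eps/2)\}$ for every unit $u$.

Take $D$ independent copies of $\Pi$. Since $D\delta\geq\log^2N$, the Chernoff bound lets us fix them so that each unit $u$ lies in at least $(1-\eps/8)D\,\PP(u\in\Pi)$ copies. Sample $\Xi_P$, and assign each of its units $u$ independently to a uniformly random slot $(u,i)$. Let the weight of an option be its probability. No unit is loose, and (i) and (ii) hold.

It remains to check (iii) for two slots. If one of the units is a pair, then the weight is at most $\zeta$ by (d). Two singletons are units of the same cluster with total probability at most $\delta+\zeta$, and each singleton has at least $\eps D/4$ slots. In both cases the weight is $O(\delta/D^2)$, which is less than $\delta'/D^2$.
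\end{proof}

\begin{claim}\label{claim:merge}
If $D_j\geq2$ and there is a system of level $j$, then there is one of level $j+1$.
\end{claim}

\begin{proof}
Group the families into pairs, each consisting of a left and a right family. Join two slots if they belong to the two families of one pair and their units intersect. This graph has maximum degree at most two. Call two distinct slots \emph{close} if their distance in it is at most $2\rho+2$. Each slot is close to at most $4\rho+4$ others. We perform two operations.

\smallskip
\noindent\emph{Loosening.} In every option, declare loose each unit whose slot is close to another slot of that option. Weights are carried along, and we write $W_1$ for the resulting totals. Property (i) and~\eqref{eq:tiny} are unaffected, and the totals for sets of slots do not increase. A vertex lies in the units of at most $D_j$ slots, so (iii) gives
\begin{equation}\label{eq:loose1}
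W_1(x)\leq j\eta+D_j(4\rho+4)(j+1)\delta'/D_j^2\leq(j+\tfrac12)\eta.
\end{equation}

For the same reason, the total for a vertex and a slot grows by at most $(j+1)\delta'/D_j$. Now consider two vertices $x,x'$. Options in which exactly one of them was already loose add at most $2(j+1)^2\delta'$ to their total. Options in which they were in two different slots add at most $(j+1)\delta'$. Options in which they formed the unit of one slot, close to another slot, add at most $D_j(4\rho+4)3D^L\zeta$ by~\eqref{eq:tiny}. Altogether, for two places of which $i$ are vertices,
\begin{equation}\label{eq:loose2}
W_1(\cA)\leq(j+1)(j+2)^i\delta'/D_j^{2-i}+N^{-c/2}\leq(\log N)^{-8}/D_j^{2-i}.
\end{equation}

\smallskip
\noindent\emph{Merging.} Independently give each slot a uniform label in $[0,1]$ and a fair coin showing left or right. The \emph{leader} of a slot is the slot of smallest label within distance $\rho$ of it. A slot \emph{survives} if all its neighbors have the same leader as it does, and the coin of this leader shows the side of the slot's own family. Adjacent slots never both survive. So the units of the surviving slots in each pair of families form one family of disjoint units. These are the $D_{j+1}$ new families, and we identify the new slots with the surviving old ones.

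The balls of radius $\rho$ around two adjacent slots differ in at most two elements, and they are equal unless their union has more than $\rho$ elements. The two leaders therefore differ with probability at most $2/\rho$. Hence each slot survives with probability between $(1-4/\rho)/2$ and $1/2$. Its survival depends only on labels and coins within distance $\rho+1$.

Multiply the weight of each option by the product of $2\cdot\mathbf 1[\sigma\text{ survives}]$ over its slots $\sigma$. No two slots of an option are close, so these factors are independent. Their product has mean between $1-4L/\rho$ and $1$, and it never exceeds $2^L$. This gives the second part of (i).

Consider the new total weight of the options for one $P$. The label and coin of one slot affect the survival of at most $2\rho+3$ slots. By (a), Fact~\ref{fact:mcd} therefore applies with $b=N^{-c+o(1)}$ and $B=N^{o(1)}$. The new total is at least $(1-4L/\rho)(1-j\eta)-N^{-c/3}\geq1-(j+1)\eta$, which completes (i).

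Now let $\cA$ be a set of one or two places. Let $\xi(\cA)$ be its new total, computed without the factors of the slots in $\cA$. The actual new total is at most $2^p\xi(\cA)$, where $p$ is the number of slots in $\cA$. We have $\EE\xi(\cA)\leq W_1(\cA)$. Fact~\ref{fact:mcd} applies with
$$b=O(\rho)\max_{\sigma\notin\cA}W_1(\cA\cup\{\sigma\})\qquad\text{and}\qquad B=O(\rho)W_1(\cA),$$
where the maximum is over slots. By~\eqref{eq:loose2} and~\eqref{eq:tiny}, we may therefore assume that
$$\xi(\cA)-W_1(\cA)\leq
\begin{cases}
\eta/D_j&\text{if $\cA$ is one slot,}\\
\eta/2&\text{if $\cA$ is one vertex,}\\
N^{-c/3}&\text{if $|\cA|=2$.}
\end{cases}$$
Since $D_{j+1}=D_j/2$, the first two cases and~\eqref{eq:loose1} give (ii). The third case and the first bound in~\eqref{eq:loose2} give (iii), because $N^{-c/2}+N^{-c/3}\leq\delta'/D^2$.
\end{proof}

By the two claims, there is a system with a single family. Complete this family to a partition of $V$ by adding singletons, and call the parts \emph{blocks}. An option \emph{occupies} each block that contains one of its vertices. To occupy a block, an option must use its slot or one of its at most two vertices. By (ii) and (iii), the options occupying a given block have total weight at most $1-\eps/5$. Those occupying two given blocks have total weight at most $(\log N)^{-8}$. By (i) and (a), the options for one $P$ that occupy a given block have total weight at most $2D^L\zeta$.

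Let $\Delta=\lceil\log^4N\rceil$. For each $P$, draw $\lceil(1+\eps/10)\Delta\rceil$ options independently, with probabilities proportional to their weights. Each draw gives an edge consisting of $P$ and the occupied blocks. By (i), each block has expected degree at most $(1-\eps/20)\Delta$, and all expected codegrees are $o(1)$. By the Chernoff bound, some outcome has all block degrees at most $\Delta$ and all codegrees at most $\Delta^{1/2}$. Theorem~\ref{thm:DP} now gives one option for each $P$ such that no block is occupied twice. The corresponding clusters are disjoint.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We need one more concentration estimate. Let $\xi_1,\xi_2,\ldots$ be a finite adapted sequence of random variables with values in $[0,b]$, and let $\bar\xi_i$ be the expectation of $\xi_i$ given the past. Then
\begin{equation}\label{eq:adapted}
\PP\Big(\sum\xi_i>(1+\beta)\sum\bar\xi_i+\lambda\Big)\leq e^{-\beta\lambda/(2b)}.
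\end{equation}
Indeed, with $u=\log(1+\beta)$, the partial products of $\exp((u\xi_i-\beta\bar\xi_i)/b)$ form a supermartingale. Markov's inequality gives~\eqref{eq:adapted}, since $u\geq\beta/(1+\beta)\geq\beta/2$.

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Take the pieces of Lemma~\ref{lemma:pieces} and the reservoir $X$ of Lemma~\ref{lemma:reservoir}. We process the pieces in the order of the indices of their top edges. For each piece we choose a cell, which defines $f$ on its pinned vertices. We maintain that $f$ is injective and is defined on the whole marked edge of every processed piece.

When we reach $P$, the map $g=f|_{Z(P)}$ is already defined, by Note~\ref{note:Z}. Only pieces with a marked edge have pinned vertices, so at most $3CN/k$ vertices of $V$ have been used. By (B4), the $\PP^*$-probability that $\psi(J)$ contains one of them is at most $9C^2/(\beta^3k)\leq\beta$. Choose the cell $\cC_P$ according to $\PP^*$, conditioned on this not happening, and put $f|_J=\psi|_J$. The marked edge of $P$, if there is one, lies in $U_0\cup Z(P)$, so $f$ is now defined on it.

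Let $\psi_P$ have the distribution of $\psi$ under $\PP^*$ given $\cC_P$. Let $\Xi_P$ be the random cluster formed by the nonempty sets $\psi_P(a\smallsetminus J)$, where $a$ runs over the atoms in $U(P)$. We show that, for some choice of the cells, these clusters satisfy the hypotheses of Lemma~\ref{lemma:round} with $\eps/2$ in place of $\eps$ and with $c=1/(10r)$.

By (B5), each $\Xi_P$ covers a given vertex with probability at most $b=LN^{-1/(4r)}$. This gives (a). Each sum in (b), (c) and (d) is a sum over $P$ of terms in $[0,b]$, where the term of $P$ is determined once $\cC_P$ has been chosen. The expectation of this term given the earlier cells is at most $(1-\beta)^{-1}$ times the corresponding $\PP^*$-probability. Apply~\eqref{eq:adapted} with $\lambda=N^{-1/(8r)}$ to all $N^{O(1)}$ sums, and fix a choice of cells for which none of the exceptional events occurs.

For (b), we use (B1) for the vertices outside $J^+$ and (B4) for those in $J^+$. The latter occur in at most $3N/k$ pieces. The sum is therefore at most
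$$(1+3\gamma)\frac{|V(T)|}{N}+2\cdot\frac{3N}{k}\cdot\frac{3C}{\beta^3N}+\lambda\leq1-\frac{\eps}{2}.$$
For (c), note that $T$ has at most $(1-\eps)N/2$ atoms of size two. Hence
$$y=\frac{2}{(1-\eps)N}\sum_ay_a$$
is a matching vector, where each $y_a$ is taken for the map $g$ that occurred at its piece. By (B3), the sum in (c) is at most
$$(1+3\gamma)(1-\eps)y(e)+3N^{-1/4}+\lambda\leq(1-\eps/2)y(e)+N^{-c}.$$
Finally, by (B2) the sum in (d) is at most $O(1/N)+\lambda\leq N^{-c}$.

Lemma~\ref{lemma:round} gives a possible value of each $\psi_P$ such that the images of the unpinned vertices are all distinct. These images lie outside $X$, while the images of the pinned vertices are distinct and lie in $X$. So the union $f$ of the maps $\psi_P$ is injective. Each $\psi_P$ is an extension of $f|_{Z(P)}$, and hence $f$ obeys the rule at every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
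Put $N=2d$, and note that $|V|\geq2d+r-2$. Partition each $B_i$ into one pair and $r-2-|A_i|$ singletons. Given $g\colon A_i\to V$, map the singletons one at a time to uniformly random vertices not yet used for this edge. Together with $g(A_i)$ they form an $(r-2)$-set. Fix a matching with $d$ edges in the link of this set in $H_i$, and map the pair onto a uniformly random edge of that matching, in random order.

Given the images of the earlier atoms, each vertex receives any specified image with probability at most $1/N$. This gives (R1) and (R2), and (R3) holds by construction. Theorem~\ref{thm:rule} with $\eps=\mu/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $r=t+1$. In an $S(t,t+1,m)$, the link of a $(t-1)$-set is a perfect matching of the remaining vertices. So Theorem~\ref{thm:links} applies with $d=(m-t+1)/2$, $K=2$, and $\mu/(1+\mu)$ in place of $\mu$.

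Now suppose that $\ell\leq t-2$, and let all atoms be singletons. Given $g\colon A_i\to V$, choose a uniformly random edge of $S_i$ containing $g(A_i)$. Map $B_i$ onto its other vertices by a uniformly random bijection. We have $|A_i|+2\leq t$, and all sets of a given size at most $t$ lie in equally many edges of $S_i$. Hence any two vertices of $B_i$ are mapped to a uniformly random ordered pair of distinct vertices outside $g(A_i)$. This is an $N$-rule with $N=m-t$, and Theorem~\ref{thm:rule} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $q=r-t+1\geq3$. Choose $0<\mu<1/4$ so that $H(1/2-\mu)-H(2\mu)>3/4$, where $H$ is the binary entropy function. By Keevash's theorem~\cite{Kee}, there is a system $S=S(t,r,m)$ for infinitely many $m$. Let $S'$ be its image under a uniformly random permutation of the vertices. Put $p=(m-t+1)/q$ and $j=\lfloor(1/2-\mu)p\rfloor$.

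Let $T$ consist of $2j$ edges that share a set of $t-1$ vertices and are otherwise disjoint. For large $m$, this is a $(t-1)$-tree with $n\leq(1-\mu)m$ vertices, so $m\geq(1+\mu)n$. Prescribe $S$ for $j$ of its edges and $S'$ for the others.

The edges of $S$ through a $(t-1)$-set $A$ partition the other vertices into $p$ sets of size $q$. The edges of $S'$ through $A$ give a uniformly random partition of the same kind. An embedding requires a set $A$ and $j$ parts from each partition, all disjoint. The expected number of such choices is at most
$$m^{t-1}\,4^p\,\binom{qp-qj}{qj}\Big/\binom{qp}{qj}\leq2^{(2+qH(2\mu)-qH(1/2-\mu)+o(1))p}\leq2^{(2-3q/4+o(1))p}.$$
This tends to zero as $m\to\infty$, so for some $S'$ there is no embedding.
\end{proof}

\section{Concluding Remarks}

Proposition~\ref{prop:sharp} uses two different Steiner systems. We have not treated the embedding of $(t-1)$-trees into a single system with $r\geq t+2$. The assumption $|V|\leq d^K$ in Theorem~\ref{thm:links} is used to bound the number of pinned vertices and in the union bounds. We do not know whether it can be removed.

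Our method is asymptotic. It gives no explicit dependence of $\mu$ on $m$, because the pieces have bounded size. For matchings much more is known: Montgomery~\cite{Mon} proved that every large Steiner triple system has a matching that misses at most four vertices. The natural goal is an error of the same kind for all hypertrees, which we have not been able to prove or disprove even for $t=2$.

\begin{quest}
For each $t\geq2$, is there a constant $c_t$ such that every Steiner system $S(t,t+1,m)$ contains every $(t+1)$-uniform $(t-1)$-tree on at most $m-c_t$ vertices?
\end{quest}

\end{document}
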